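# Separating semigroups of general real curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $C$ be a separating real curve of genus $g$ with $r$ real components. Its separating semigroup $\mathrm{Sep}(C)\subset\mathbb N^r$ records the degrees, on these components, of the rational functions that are real only at real points. We show that, in every genus, $\mathrm{Sep}(C)$ can change under deformation only at a curve having a separating divisor $D$ with $h^0(K-2D)>0$. For every other curve it is a finite union of orthants $d+\mathbb N_0^r$. A single orthant $d+\mathbb N_0^r$ is the semigroup of a non-empty open set of curves if and only if $g/2+1\le d_1+\dots+d_r\le (g+r+1)/2$. For arbitrary curves we prove that all elements of degree at least $g$ are extendable and that, with two known exceptions, they are all obtained by extending elements of degree $g$.

## 1. Introduction

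Let $C$ be a smooth irreducible real projective curve of genus $g\ge2$. We assume throughout that $C$ is *separating*, that is, $C\setminus\mathbb RC$ has two components. We fix one of them, $C_+$, and give $\mathbb RC$ the boundary orientation. The components of $\mathbb RC$ are denoted by $c_1,\dots,c_r$, and the genus of $C_+$ by $p$, so that $g=2p+r-1$. Let $\mathcal M_{g,r}$ be the moduli space of such curves, with a chosen half and numbered components.

A real morphism $f:C\to\mathbb P^1$ is *separating* if $f^{-1}(\mathbb{RP}^1)=\mathbb RC$. Its real fibers are called *separating divisors*. By reflection, separating morphisms correspond to proper holomorphic maps from $C_+$ to a disk. The *type* of a separating divisor is the vector $d=(d_1,\dots,d_r)$, where $d_i$ is the number of its points on $c_i$. The types form the *separating semigroup* $\mathrm{Sep}(C)$, introduced by Kummer and Shaw [8].

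We write $\mathbb N=\{1,2,\dots\}$ and $\mathbb N_0=\mathbb N\cup\{0\}$. The *degree* of $d$ is $|d|=\sum d_i$, and vectors are compared componentwise. Following [11], an element $d\in\mathrm{Sep}(C)$ is *extendable* if $d+\mathbb N_0^r\subset\mathrm{Sep}(C)$.

The semigroup has been computed for $M$-curves, where $r=g+1$ [8], for hyperelliptic curves and curves of genus 3 [12], for curves of genus 4 [14], and for plane quintics [10]. In genus 4, Orevkov found by a case-by-case computation that it depends only on the rigid isotopy class of the canonical curve on its quadric. He pointed out that there was no evident reason for this.

Less is known in arbitrary genus. The semigroup is non-empty by Ahlfors' theorem [1]. Gabard [6] proved that it has an element of degree at most $(g+r+1)/2$, and Coppens [4] showed that this bound is sharp. Magin [9] studied its finiteness properties. Extendability is known for the types of non-special separating divisors [8]. Mikhalkin and Orevkov [11] recently proved it for separating divisors of degree $g$ with $h^0=2$.

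We prove that deformation invariance holds in all genera, and that it is governed by the same condition as extendability. Call a separating divisor $D$ *regular* if
$$h^0(K-2D)=0,$$
where $K$ is the canonical class. This is Petri's condition for the corresponding pencil. Call $C$ *regular* if all its separating divisors are regular.

**Theorem 1.**

(a) *The regular curves form an open subset of $\mathcal M_{g,r}$ whose complement has measure zero.*

(b) *The semigroup $\mathrm{Sep}(C)$ is constant on each connected component of this subset.*

(c) *If $C$ is regular, then every element of $\mathrm{Sep}(C)$ is extendable. If moreover $C$ is not an $M$-curve, then $\mathrm{Sep}(C)$ is a finite union of orthants $d+\mathbb N_0^r$ with $g/2+1\le|d|\le g$.*

The next theorem gives the semigroup explicitly on open sets of curves of every topological type.

**Theorem 2.** *Let $d\in\mathbb N^r$. There is a regular curve $C\in\mathcal M_{g,r}$ with $\mathrm{Sep}(C)=d+\mathbb N_0^r$ if and only if*
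$$\frac g2+1\ \le\ |d|\ \le\ \frac{g+r+1}2. \tag{1}$$

In particular, the equality $\mathrm{Sep}(C)=\mathbb N^r$, known for $M$-curves, holds on a non-empty open subset of $\mathcal M_{g,r}$ exactly when $r\ge g/2+1$.

For $g=4$, a separating divisor that is not regular has degree at most 3. It comes either from the hyperelliptic pencil or from the ruling of a quadratic cone. So every curve in [14, Table 1] is regular, except for the curves without ovals on the cone. Theorem 1 explains why their semigroups are constant on rigid isotopy classes. It also explains why the same semigroup appears on the ellipsoid, the cone and the hyperboloid. The orthants in that table are precisely those allowed by (1).

Our last theorem needs no generality assumption. The *hyperbolic semigroup* $\mathrm{Hyp}(C)$ of [8] consists of the types of very ample separating divisors.

**Theorem 3.** *Let $C$ be any separating curve.*

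(a) *The type of a regular separating divisor is extendable. In particular, every element of $\mathrm{Sep}(C)$ of degree at least $g$ is extendable.*

(b) *If $C$ is neither an $M$-curve nor a hyperelliptic curve of odd genus, then*
$$\{d\in\mathrm{Sep}(C):|d|\ge g\}=\{d\in\mathrm{Sep}(C):|d|=g\}+\mathbb N_0^r.$$

(c) *Every element of $\mathrm{Sep}(C)$ of degree at least $g+3$ belongs to $\mathrm{Hyp}(C)$.*

Part (a) contains the extendability theorems of [8] and [11]. It is remarked in [11] that, in the known examples, minimal extendable elements have degree $g$ or $g+1$, and that $g+1$ occurs only for the two families excluded in (b). Part (b) proves the upper bounds in this remark for all curves. By Theorem 2, degrees as small as $\lceil g/2\rceil+1$ also occur. Part (c) improves the general bound $2g+1$ of [8], and it is sharp for $M$-curves by [8, Thm. 1.7].

These theorems do not list all semigroups of a given genus. In §4 we show that the semigroup of a regular curve need not be a single orthant, and that its minimal elements can have degree far above Gabard's bound. The lemmas are collected in §2 and the theorems are proved in §3.

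## 2. Main lemmas

We use three classical facts about complex curves.

- **(P)** Outside a proper algebraic subset of the moduli space $\mathcal M_g$, every base point free pencil with fiber $D$ satisfies $h^0(K-2D)=0$. This is the Gieseker–Petri theorem [7] combined with the base point free pencil trick [3, Ch. III, §3].
- **(H)** The Hurwitz space of connected simply branched coverings of $\mathbb P^1$ of degree $n$ and genus $g$ is irreducible. It dominates $\mathcal M_g$ when $n\ge g/2+1$. See [2], [5].
- **(M)** On a non-hyperelliptic curve, the effective divisors of degree $g-1$ with $h^0\ge2$ form a variety of dimension at most $g-3$. This follows from Martens' theorem [3, Ch. IV, §5].

Let $\Omega$ be the space of real holomorphic 1-forms on $C$. It has real dimension $g$. Fix a positively directed real analytic vector field $v$ on $\mathbb RC$, and define
$$\kappa:\mathbb RC\to\Omega^*,\qquad \kappa(x)(\omega)=\omega(v_x).$$
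If $D=x_1+\dots+x_n$ consists of distinct real points, then the span of the vectors $\kappa(x_j)$ has codimension $h^0(K-D)$.

The first lemma is classical in substance (cf. [1]). Its "only if" part is the form of Abel's theorem used in [12], [13], [14].

**Lemma 2.1.** *A non-empty divisor $D=x_1+\dots+x_n$ of distinct real points is separating if and only if*
$$w_1\kappa(x_1)+\dots+w_n\kappa(x_n)=0\quad\text{for some } w_1,\dots,w_n>0. \tag{2}$$

*Proof.* Choose a real local coordinate $z_j$ centered at $x_j$ with $dz_j(v_{x_j})=1$. Then $C_+$ is locally given by $\operatorname{Im}z_j>0$.

A separating divisor is the pole divisor of a real function $f$ with $\operatorname{Im}f>0$ on $C_+$. The principal parts of such a function are $-w_j/z_j$ with $w_j>0$. The residue theorem for the forms $f\omega$ gives (2).

Conversely, (2) is the condition for the existence of a meromorphic function $f$ with exactly these principal parts. Averaging $f$ with its conjugate, we may assume that it is real. The function $\operatorname{Im}f$ is harmonic and non-constant on $C_+$, and its lower limit at every boundary point is non-negative. Hence it is positive on $C_+$ and negative on the other half. So $f$ is separating. ∎

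By Carathéodory's theorem, it follows that every separating divisor contains one of degree at most $g+1$.

For $d\in\mathbb N^r$ with $|d|=n$, let $W_d$ be the $2n$-dimensional manifold of pairs $(x,w)$. Here $w\in\mathbb R_{>0}^n$, and $x$ is an $n$-tuple of distinct real points, $d_i$ of which lie on $c_i$. Put
$$\Phi:W_d\to\Omega^*,\qquad \Phi(x,w)=\sum w_j\kappa(x_j).$$

**Lemma 2.2.** *The map $\Phi$ is a submersion at $(x,w)$ if and only if $h^0(K-2D)=0$, where $D=\sum x_j$.*

*Proof.* The image of the differential is spanned by the vectors $\kappa(x_j)$ and $w_j\kappa'(x_j)$, where the prime denotes differentiation along $v$. Its annihilator therefore consists of the real forms vanishing on $2D$. These forms span $H^0(K-2D)$ over $\mathbb C$. ∎

We regard the curves close to $C$ as nearby complex structures on the same surface with the same involution. Their real holomorphic forms have bases that vary continuously together with all derivatives. In these bases, $\kappa$ and $\Phi$ depend continuously on the curve in the local $C^1$ topology.

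**Lemma 2.3.** *Let $D$ be a regular separating divisor of type $d$ on $C$. Then $d+\mathbb N_0^r\subset\mathrm{Sep}(C')$ for all $C'$ in a neighborhood of $C$.*

*Proof.* By Lemmas 2.1 and 2.2, $\Phi$ has a zero $(x,w)$ at which it is a submersion. This property persists under $C^1$-small perturbations. So all nearby curves have a regular separating divisor of type $d$, and it suffices to treat $C'=C$.

Let $e\in\mathbb N_0^r$. Choose distinct real points $y_1,\dots,y_{|e|}$ outside $D$, with $e_i$ of them on $c_i$. For small $\varepsilon>0$, the equation
$$\Phi(\tilde x,\tilde w)=-\varepsilon\sum\kappa(y_k)$$
has a solution close to $(x,w)$. The divisor $\sum\tilde x_j+\sum y_k$ has type $d+e$, and it is separating by Lemma 2.1. ∎

**Lemma 2.4.** *Every curve $C$ has a neighborhood in which*
$$\mathrm{Sep}(C')\subset\mathrm{Sep}(C)+\mathbb N_0^r.$$
*If $C$ is regular, then so are all curves close to $C$.*

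*Proof.* Let $C_\nu\to C$, and let $D_\nu=\sum x_j^\nu$ be separating divisors of a fixed type $d$ on the curves $C_\nu$. Normalize the weights in (2) to have sum 1. After passing to a subsequence, the points and the weights converge. Discard the points whose limit weight is zero, and merge coinciding points by adding their weights. By Lemma 2.1, we obtain a separating divisor $D$ on $C$ of type at most $d$. Its points are limits of points of $D_\nu$.

Suppose the first assertion fails. Then there are curves $C_\nu\to C$ and separating divisors $D_\nu$ whose types do not belong to $\mathrm{Sep}(C)+\mathbb N_0^r$. This remains true when $D_\nu$ is replaced by a separating subdivisor. So we may assume that $\deg D_\nu\le g+1$, and then that the type is fixed. The divisor $D$ above gives a contradiction.

Now suppose that $C_\nu\to C$ and that each $C_\nu$ has a separating divisor $D_\nu$ which is not regular. Then $\deg D_\nu\le g-1$, so we may again fix the type. Choose real forms $\omega_\nu$ of norm 1 vanishing on $2D_\nu$. A subsequence converges to a non-zero form vanishing on $2D$. Hence $C$ is not regular. ∎

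**Lemma 2.5.** *Let $d\in\mathrm{Sep}(C)$ with $|d|\ge g/2+1$. Then every neighborhood of $C$ contains a regular curve $C'$ with $d\in\mathrm{Sep}(C')$.*

*Proof.* Let $f$ be a separating morphism realizing $d$. It has no real critical values. Perturb the local models $z\mapsto z^k$ of $f$ over small disks around its critical values in the upper half-plane, and make the conjugate perturbations in the lower half-plane. This changes the curve arbitrarily little and does not change the covering near $\mathbb{RP}^1$. So we may assume that $f$ is simply branched.

The critical values $b_1,\dots,b_{2m}$ are local holomorphic coordinates on the Hurwitz space. Number them so that $b_{m+j}=\bar b_j$ at $f$. The nearby coverings satisfying these equations are separating and have type $d$. They form a totally real submanifold of maximal dimension, and no open piece of such a submanifold lies in a proper complex analytic subset.

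By (H), the coverings whose source belongs to the exceptional set of (P) form a proper algebraic subset of an irreducible variety. Hence there are separating coverings of type $d$, arbitrarily close to $f$, whose source is regular. ∎

## 3. Proofs of the theorems

### 3.1. Proof of Theorem 3

The first assertion of (a) is contained in Lemma 2.3. The second follows from it, because $K-2D$ has negative degree when $\deg D\ge g$. For the other parts we need two propositions.

**Proposition 3.1.** *Let $d\in\mathrm{Sep}(C)$ and $n=|d|>g$. Then there is a non-empty open subset of $(\mathbb RC)^n$ all of whose points define separating divisors of type $d$.*

*Proof.* By Lemma 2.2, $Z=\Phi^{-1}(0)$ is a non-empty manifold of dimension $2n-g$. For $u\ge1$, let $Z_u$ be the part of $Z$ where $h^0(K-D)=u$.

The pairs $(D,E)$ with $0\le D\le E\in|K|$ form a variety of dimension at most $g-1$. A divisor with $h^0(K-D)=u$ occurs in a $(u-1)$-dimensional family of such pairs. Hence these divisors depend on at most $g-u$ parameters. For each of them, the linear relations among the $\kappa(x_j)$ form a space of dimension $n-g+u$. Therefore
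$$\dim Z_u\le(g-u)+(n-g+u)=n<2n-g.$$

So $Z$ has a point $(x,w)$ at which the vectors $\kappa(x_j)$ span $\Omega^*$. For every $\tilde x$ close to $x$, the linear equation $\Phi(\tilde x,\tilde w)=0$ then has a solution $\tilde w$ close to $w$, hence positive. Lemma 2.1 completes the proof. ∎

The open set of Proposition 3.1 is Zariski dense in $C^n$. A general divisor of degree $n\ge g+3$ is very ample. Indeed, $D$ is very ample unless $D-a-b$ is special for some points $a,b$, and the classes with this property depend on at most $(2g-n)+2<g$ parameters. This proves (c).

**Proposition 3.2.** *Suppose that $C$ is neither an $M$-curve nor hyperelliptic. For every $d\in\mathrm{Sep}(C)$ with $|d|>g$, there is $d'\in\mathrm{Sep}(C)$ with $d'\le d$ and $|d'|=g$.*

*Proof.* By Proposition 3.1, we can realize $d$ by a divisor in which any $g$ points have linearly independent images under $\kappa$. It contains a separating divisor of degree at most $g+1$, and this degree must then be exactly $g+1$. Let $T$ be the component of $(\mathbb RC)^{g+1}$ containing the corresponding tuple. It is a torus.

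Fix a basis of $\Omega^*$. For $x=(x_0,\dots,x_g)\in T$, put
$$\Delta_j(x)=(-1)^j\det\big(\kappa(x_0),\dots,\widehat{\kappa(x_j)},\dots,\kappa(x_g)\big).$$
Then
$$\sum_{j=0}^g\Delta_j(x)\,\kappa(x_j)=0. \tag{3}$$

Let $P_+$ be the open subset of $T$ where all the $\Delta_j$ are positive, and $P_-$ the one where they are all negative. By construction, one of these sets is non-empty. Since $r<g+1$, two factors of $T$ are the same circle. Exchanging these two coordinates exchanges $P_+$ and $P_-$, so both sets are non-empty.

Let $\Sigma\subset T$ consist of the tuples with at least one of the following properties:

1. The divisor $\sum x_j$ is special.
2. Some $g-1$ of the points form a divisor with $h^0\ge2$.
3. For some $a\ne b$, we have $x_a=x_b$ and the divisor $\sum_{j\ne a}x_j$ is special.
4. There are at most $g-1$ distinct points among the $x_j$.

Each condition defines an algebraic subset of $C^{g+1}$ of dimension at most $g-1$. For conditions 1 and 3, this holds because $\dim|K|=g-1$. For condition 2 it follows from (M), and for condition 4 it is clear. Thus $\Sigma$ has codimension at least two in $T$, and $T\setminus\Sigma$ is connected and dense.

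Since $T\setminus\Sigma$ meets both $P_+$ and $P_-$, it contains a boundary point $x$ of $P_+$. At this point all the $\Delta_j$ are non-negative and at least one of them vanishes.

The points $x_j$ are distinct. Indeed, if $x_a=x_b$, then $\Delta_a=-\Delta_b$, and these numbers are non-zero because conditions 3 and 4 fail. This contradicts their non-negativity.

Since condition 1 fails, the relation (3) is non-trivial. Since condition 2 fails, it involves at least $g$ points. So exactly one $\Delta_j$ vanishes. By Lemma 2.1, the remaining $g$ points form a separating divisor, and its type is at most $d$. ∎

Proposition 3.2 and part (a) give (b) for non-hyperelliptic curves. For a non-maximal hyperelliptic curve of even genus, (b) follows from the formula $\mathrm{Sep}(C)=2\mathbb N\cup(g+\mathbb N_0)$ of [12]. Theorem 3 is proved.

### 3.2. Proof of Theorem 1

(a) Openness is part of Lemma 2.4. The real deformations of $C$ form a totally real analytic submanifold of maximal dimension in its complex deformation space. A proper complex analytic subset meets such a submanifold in a set of measure zero. So the second assertion follows from (P).

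(b) Let $C$ be regular. By Lemma 2.3,
$$\mathrm{Sep}(C)+\mathbb N_0^r=\mathrm{Sep}(C). \tag{4}$$
Together with Lemma 2.4, this gives $\mathrm{Sep}(C')\subset\mathrm{Sep}(C)$ for all $C'$ close to $C$.

By Dickson's lemma, $\mathrm{Sep}(C)$ has finitely many minimal elements. Applying Lemma 2.3 to each of them gives the opposite inclusion for $C'$ close to $C$. So the semigroup is locally constant on the set of regular curves.

(c) Extendability is (4). Let $D$ be a separating divisor of degree $n$, and let $f$ be a function with pole divisor $D$. The functions $1,f,f^2$ are linearly independent. Since $D$ is regular, the Riemann–Roch theorem gives
$$3\le h^0(2D)=2n-g+1,$$
that is, $n\ge g/2+1$.

On a non-maximal separating hyperelliptic curve, the hyperelliptic projection is separating [12], and its fibers are not regular when $g\ge3$. So Theorem 3(b) applies to every regular curve that is not an $M$-curve. It shows that the minimal elements have degree at most $g$. ∎

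### 3.3. Proof of Theorem 2

The left inequality in (1) is necessary by the proof of Theorem 1(c). The right one is necessary by Gabard's theorem. For sufficiency, we first construct a curve, not necessarily regular, for which $d$ is the least element of the semigroup.

**Proposition 3.3.** *If $p+1\le|d|\le p+r$, then there is $C\in\mathcal M_{g,r}$ such that $d\in\mathrm{Sep}(C)\subset d+\mathbb N_0^r$.*

*Proof.* Let $X$ be a closed Riemann surface of genus $p$, and put $n=|d|$. For fixed $m\in\mathbb N_0^r$ and general points $a_1,\dots,a_r\in X$, we have
$$h^0\Big(\sum m_ia_i\Big)=\max(1,\ |m|-p+1).$$
To see this, choose the points one at a time, avoiding the finitely many inflection points of the residual canonical series. We may therefore choose distinct points $a_i$ so that
$$h^0\Big(\sum(d_i-1)a_i\Big)=1, \tag{5}$$
while the divisor $A=\sum d_ia_i$ satisfies $h^0(A)=n-p+1$ and $h^0(A-a_i)=n-p$ for all $i$. Then some function $\varphi$ has pole divisor exactly $A$.

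Multiplying $\varphi$ by a small constant, we arrange that $\{|\varphi|\ge1\}$ is a union of $r$ disjoint disks and that $\zeta_i=\varphi^{1/d_i}$ is a coordinate on the $i$-th disk, with $\zeta_i(a_i)=\infty$. For $R\ge1$, put
$$M_R=\{|\varphi|\le R\},\qquad \rho_i=R^{1/d_i}.$$
The surface $M_R$ is the union of $M_1$ and the annuli $1\le|\zeta_i|\le\rho_i$. Its double $C_R$ belongs to $\mathcal M_{g,r}$, and the map $\varphi/R$ shows that $d\in\mathrm{Sep}(C_R)$.

We claim that $\mathrm{Sep}(C_R)\subset d+\mathbb N_0^r$ for large $R$. Suppose not. Then, for a sequence $R\to\infty$, there are proper holomorphic maps $h_R$ from $M_R$ to the unit disk such that $h_R$ has degree at most $d_j-1$ on the $j$-th boundary circle, for some $j$. Fix a point $o\in M_1$. Composing with automorphisms of the disk, we may assume that $h_R(o)=0$.

Consider the mean value of $\log|h_R|$ over the circle $|\zeta_j|=e^s$. By Jensen's formula, it is a convex function of $s$ whose slope is the winding number of $h_R$ on that circle. At $s=\log\rho_j$, the mean is zero and the slope is at most $d_j-1$. Hence
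$$\mu_R:=\max_{M_1}|h_R|\ \ge\ \rho_j^{-(d_j-1)}\ \ge\ R^{-\theta},\qquad\text{where }\theta=1-\frac1n.$$
The functions $u_R=h_R/\mu_R$ thus satisfy
$$u_R(o)=0,\qquad \max_{M_1}|u_R|=1,\qquad \max_{M_R}|u_R|\le R^\theta. \tag{6}$$

For each $i$, expand $u_R$ in a Laurent series in $\zeta_i$, and let $\tau_R$ be the sum of the terms of degree at least $d_i$. By (6) and Cauchy's estimates,
$$|\tau_R|\le 2R^{\theta-1}|\zeta_i|^{d_i}\qquad\text{for }|\zeta_i|\le\rho_i/2.$$
So $\tau_R\to0$ locally uniformly. The difference $u_R-\tau_R$ extends to the disk $|\zeta_i|\ge1$ with a pole of order at most $d_i-1$ at $a_i$. For large $R$ its modulus is at most 2 on $|\zeta_i|=1$. By the maximum principle,
$$|u_R-\tau_R|\le2|\zeta_i|^{d_i-1}.$$

By Montel's theorem, a subsequence of the $u_R$ converges on $X\setminus\{a_1,\dots,a_r\}$ to a function $u$ with a pole of order at most $d_i-1$ at each $a_i$. This function is constant by (5). But (6) gives $u(o)=0$ and $\max_{M_1}|u|=1$, a contradiction. ∎

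Now let $d$ satisfy (1). Since $g/2+1\ge p+1$ and $(g+r+1)/2=p+r$, Proposition 3.3 applies and gives a curve $C$. By Lemma 2.5, there are regular curves $C'$ arbitrarily close to $C$ with $d\in\mathrm{Sep}(C')$. If $C'$ is close enough, Lemmas 2.3 and 2.4 give
$$d+\mathbb N_0^r\ \subset\ \mathrm{Sep}(C')\ \subset\ \mathrm{Sep}(C)+\mathbb N_0^r\ =\ d+\mathbb N_0^r.$$
Theorem 2 is proved.

## 4. Minimal elements of large degree

By Theorem 2 with $r=g-1$, the upper bound $g$ in Theorem 1(c) is attained in every genus. In that case it coincides with Gabard's bound. One might expect Gabard's bound to hold for all minimal elements, but this fails already for $r=2$.

**Proposition 4.1.** *For every odd $g\ge5$, there is a regular curve in $\mathcal M_{g,2}$ whose semigroup has $(1,g-2)$ as a minimal element. For $g\ge7$, this semigroup is not a single orthant.*

*Proof.* Let $A$ be the annulus $1\le|z|\le2$. Choose $z_0\in A$ at which the harmonic measures of the two boundary circles are $\frac1{g-1}$ and $\frac{g-2}{g-1}$. Let $G$ be the Green function with pole $z_0$, and let $G^*$ be its harmonic conjugate. The function
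$$B=\exp\big(-(g-1)(G+iG^*)\big)$$
is single-valued. It maps $A$ properly to the unit disk with boundary degrees $1$ and $g-2$. Its only zero is $z_0$, of order $g-1$.

Let $M$ be the Riemann surface $y^g=B(z)$. The numbers $1$, $g-2$ and $g-1$ are coprime to $g$. Hence $M\to A$ is totally ramified at one point $o$, the surface $M$ has two boundary circles $c_1,c_2$, and $\chi(M)=1-g$. So the double $C$ of $M$ has genus $g$. The function $y$ maps $M$ properly to the disk with boundary degrees $(1,g-2)$. It extends to $C$ with divisor $(g-1)(o-\bar o)$.

The pullback of $dz/(iz)$ extends to a real holomorphic form $\eta$ on $C$ with divisor $(g-1)(o+\bar o)$. Therefore, for $|t|=1$, the form
$$\omega_t=(y-t)(y^{-1}-\bar t)\,\eta$$
is holomorphic. On $\mathbb RC$ it equals $|y-t|^2\eta$. So it is real, and it does not change sign along $c_2$.

Let $f$ be a separating morphism of degree 1 on $c_1$, and let $D_x$ be its fiber through a point $x\in c_1$. Evaluate the relation (2) for $D_x$ on the form $\omega_{y(x)}$. The term at $x$ vanishes and the other terms have the same weak sign, so all of them vanish. Thus $D_x\subset y^{-1}(y(x))$.

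As $x$ runs over $c_1$, the sets $D_x$ partition $\mathbb RC$, and so do the sets $y^{-1}(y(x))$. Hence the two partitions coincide. We conclude that $(1,g-2)$ is the only element of $\mathrm{Sep}(C)$ whose first entry is 1.

Since $g-1\ge g/2+1$, Lemma 2.5 gives regular curves $C'$ arbitrarily close to $C$ with $(1,g-2)\in\mathrm{Sep}(C')$. By Lemma 2.4, this element is minimal when $C'$ is close enough to $C$. If $g\ge7$, its degree exceeds $(g+3)/2$, so Gabard's theorem provides a second minimal element. ∎

On the curve $C$ itself, the element $(1,g-2)$ is not extendable. So the degree $g$ in Theorem 3(a) cannot be replaced by $g-1$.
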